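\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cF}{\mathcal F}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\supp}{supp}

\title{The structure of all circuit-difference matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A matroid is circuit-difference if the symmetric difference of any two distinct intersecting circuits is a circuit. Drummond, Fife, Grace and Oxley proved that a connected regular matroid is circuit-difference if and only if it has no two skew circuits. We give a structure theorem with no regularity hypothesis. A connected matroid is circuit-difference if and only if it is binary and either it has no two disjoint circuits, or the complement of every circuit is a circuit, or it is a series extension of $U_{1,m}$. We also extend the skew-circuit criterion to binary matroids with no $S_8$-minor, the largest minor-closed class in which it holds. Finally, we show that recognizing circuit-difference matroids is coNP-complete, and remains coNP-hard for connected binary matroids with no two skew circuits.
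\end{abstract}

\maketitle

\section{Introduction}

Terminology follows Oxley \cite{Oxley}. We write $X+Y$ for the symmetric difference of sets $X$ and $Y$. A matroid is \emph{circuit-difference} if $C_1+C_2$ is a circuit whenever $C_1$ and $C_2$ are distinct intersecting circuits. A matroid has this property if and only if each of its components does, so we consider connected matroids.

Distinct circuits $C_1,C_2$ are \emph{skew} if $r(C_1\cup C_2)=r(C_1)+r(C_2)$. Equivalently, they are disjoint and their union contains no third circuit. As in \cite{DFGO}, a \emph{series extension} is the result of any number, possibly zero, of single-element series extensions.

\subsection*{Previous results}
The following is the main theorem of Drummond, Fife, Grace and Oxley, together with the one implication that they proved for all binary matroids.

\begin{theorem}[{\cite[Theorem 1.1 and Lemma 1.2]{DFGO}}]\label{thm:DFGO}
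A connected regular matroid is circuit-difference if and only if it has no two skew circuits. A connected binary circuit-difference matroid has no two skew circuits.
\end{theorem}

The regular matroids in question were determined by Pfeil.

\begin{theorem}[{\cite{OP}; see \cite[Theorem 1.3]{DFGO}}]\label{thm:Pfeil}
A non-empty connected regular matroid has no two skew circuits if and only if it is a series extension of $U_{0,1}$, some $U_{1,m}$, some $M^*(K_n)$, $M(K_{3,3})$, or $R_{10}$.
\end{theorem}

It was noted in \cite{DFGO} that the connected binary matroid $S_8$ has no two skew circuits but is not circuit-difference. Beyond the regular case, that paper characterizes circuit-difference matroids by an infinite family of excluded series minors. It does not describe their structure.

Later work concerns the absence of skew circuits. Cho, Oxley and Wang \cite{COW} showed that, for connected matroids, this is equivalent to a symmetric strong circuit elimination property. They deduced that a connected \emph{regular} matroid has that property if and only if it is circuit-difference. The duals of connected matroids with no two skew circuits are called \emph{unbreakable} \cite{OP}. They have been studied among frame matroids \cite{FMOS} and quasi-graphic matroids \cite{BCW}. To our knowledge, Theorems~\ref{thm:DFGO} and~\ref{thm:Pfeil} have remained the best structural description of circuit-difference matroids.

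\subsection*{New results}
Following \cite{DFGO}, call a matroid with at least one circuit \emph{circuit-complementary} if the complement of every circuit is a circuit. Our main theorem removes the regularity hypothesis altogether.

\begin{maintheorem}\label{thm:A}
A connected matroid $M$ is circuit-difference if and only if $M$ is binary and one of the following holds:
\begin{enumerate}
\item[(i)] $M$ has no two disjoint circuits;
\item[(ii)] $M$ is circuit-complementary;
\item[(iii)] $M$ is a series extension of $U_{1,m}$ for some $m\ge5$.
\end{enumerate}
\end{maintheorem}

The three cases are mutually exclusive. Case (i) says that the cycle space of $M$ is an \emph{intersecting code}, which over $\F_2$ is the same as a \emph{minimal code}. Such codes are well studied; see \cite{CL,BSS}. The matroids in (ii) are obtained from matroids as in (i) by appending the sum of all the columns of a representation (Proposition~\ref{prop:parity}). So, apart from family (iii), every connected circuit-difference matroid comes from an intersecting code.

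We deduce Theorem~\ref{thm:A} from a classification of all connected set families that are closed under symmetric differences of intersecting members (Theorem~\ref{thm:sets}). The proof is elementary. Unlike the proof of Theorem~\ref{thm:DFGO}, it does not use Seymour's decomposition theorem.

Our second theorem determines exactly how far the skew-circuit criterion extends.

\begin{maintheorem}\label{thm:B}
For a non-empty connected binary matroid $M$ with no $S_8$-minor, the following are equivalent:
\begin{enumerate}
\item[(1)] $M$ is circuit-difference;
\item[(2)] $M$ has no two skew circuits;
\item[(3)] $M$ is a series extension of $U_{0,1}$, some $U_{1,m}$, some $M^*(K_n)$, $M(K_{3,3})$, $R_{10}$, $F_7$, $F_7^*$, or $AG(3,2)$.
\end{enumerate}
Moreover, \textup{(1)} and \textup{(2)} are equivalent for all connected members of a minor-closed class of matroids if and only if the class contains neither $U_{2,4}$ nor $S_8$.
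\end{maintheorem}

One might hope to replace (i) and (ii) in Theorem~\ref{thm:A} by a list like that in (3). Our third theorem shows that no description checkable in polynomial time exists unless $\mathrm P=\mathrm{NP}$.

\begin{maintheorem}\label{thm:C}
For a matroid $M$ given by a matrix over $\F_2$, it is coNP-complete to decide whether $M$ is circuit-difference. The problem remains coNP-hard when $M$ is promised to be connected and to have no two skew circuits.

Each of the following properties of $M$ is also coNP-complete to decide: having no two disjoint circuits; being circuit-complementary; having no two skew circuits.
\end{maintheorem}

We use the following standard facts \cite[Chapter 9]{Oxley}. A matroid is binary if and only if the symmetric difference of any two distinct circuits contains a circuit. In particular, circuit-difference matroids are binary. A \emph{cycle} of a binary matroid is a disjoint union of circuits, possibly empty. The cycles form a subspace of the $\F_2$-vector space $(2^E,+)$, whose dimension is the corank. Every subspace of $2^E$ is the cycle space of a unique binary matroid on $E$. Two disjoint circuits of a binary matroid are skew if and only if their union contains exactly four cycles.

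\section{Set families closed under intersecting differences}

Let $\cF$ be a non-empty family of non-empty subsets of a finite set $E$, with union $E$. Call $\cF$ \emph{closed} if $X+Y\in\cF$ whenever $X,Y\in\cF$ are distinct and intersect. Call $\cF$ \emph{connected} if its intersection graph is connected. In that case, for every non-empty proper subset $X$ of $E$, some member of $\cF$ meets both $X$ and $E-X$. We do not assume that $\cF$ is an antichain.

\begin{theorem}\label{thm:sets}
A connected family $\cF$ is closed if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $\cF\cup\{\emptyset\}$ is a subspace of $2^E$;
\item[(b)] $\cF\cup\{\emptyset,E\}$ is a subspace of $2^E$;
\item[(c)] $E$ has a partition into non-empty blocks such that $\cF$ consists either of all unions of exactly two blocks, or of all unions of one or two blocks.
\end{enumerate}
\end{theorem}

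\begin{proof}
If $X$ and $Y$ are distinct and intersect, then $X+Y\notin\{\emptyset,E\}$. So the families in (a) and (b) are closed. Those in (c) are clearly closed too. Now let $\cF$ be connected and closed.

\medskip
\noindent\textbf{Case 1: $A\cup B\in\cF\cup\{E\}$ for all disjoint $A,B\in\cF$.}

Put $\mathcal G=\cF\cup\{\emptyset\}$. The sum of any two members of $\mathcal G$ lies in $\mathcal G\cup\{E\}$. If (a) fails, it follows that $E=A+B$ for some $A,B\in\cF$.

Let $C\in\mathcal G$. If $C=B$, then $C+E=A$. Otherwise $C+A\ne E$, so $C+A\in\mathcal G$, and hence $C+E=(C+A)+B\in\mathcal G\cup\{E\}$. Thus $\mathcal G\cup\{E\}$ is closed under addition, and (b) holds.

\medskip
\noindent\textbf{Case 2: there are disjoint $A,B\in\cF$ whose union $Z$ satisfies $Z\notin\cF$ and $Z\ne E$.}

We prove (c) in five steps.

\medskip
\noindent\emph{Step 1. Some $D\in\cF$ meets both $A$ and $B$.}

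Take a shortest path $A=A_0,A_1,\dots,A_s=B$ in the intersection graph. Then $s\ge2$. Suppose $s\ge3$. The set $A_0$ meets $A_1$ but not $A_2$, and $A_3$ meets $A_2$ but not $A_1$. So $A_1+A_2$ is a member of $\cF$ meeting both $A_0$ and $A_3$, which gives a shorter walk from $A$ to $B$. Hence $s=2$, and we take $D=A_1$.

\medskip
\noindent\emph{Step 2. Suppose that $Z$ is the disjoint union of $X,Y\in\cF$, and that $W\in\cF$ meets both $X$ and $Y$. Then $W+X$, $W+Y$ and $W+Z$ belong to $\cF$, and $W\subseteq Z$.}

This step adapts the argument of \cite[Lemma 1.2]{DFGO}. The set $W$ differs from $X$ and from $Y$, so $W+X,W+Y\in\cF$. The set $W+X$ meets $Y$, and it differs from $Y$ because $W\neq Z$. Hence $W+Z=(W+X)+Y\in\cF$. If $W\not\subseteq Z$, then $W$ and $W+Z$ are distinct intersecting members of $\cF$. Their sum $Z$ then lies in $\cF$, a contradiction. This proves Step 2.

\medskip
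Put
\[
S_1=A\cap D,\qquad S_2=A-D,\qquad S_3=B\cap D,\qquad S_4=B-D.
\]
By Step 2, $D\subseteq Z$. So the six sets $S_i\cup S_j$ with $i<j$ are
\[
A,\quad B,\quad D,\quad D+A,\quad D+B,\quad D+Z,
\]
and by Step 2 they all belong to $\cF$. In particular, at most one $S_i$ is empty. Call the non-empty sets $S_i$ \emph{cells}. The cells partition $Z$, there are at least three of them, and the union of any two distinct cells is in $\cF$.

\medskip
\noindent\emph{Step 3. If $W\in\cF$ meets both $Z$ and $E-Z$, then $W\cap Z$ is a cell, and $(W-Z)\cup S\in\cF$ for every cell $S$.}

Any two distinct cells lie on opposite sides of a partition of $Z$ of the form $\{S_i\cup S_j,\,S_k\cup S_l\}$. By Step 2, therefore, a member of $\cF$ that is not contained in $Z$ meets at most one cell.

Let $T$ be the cell that $W$ meets, and let $S$ be any other cell. Then $W'=W+(S\cup T)$ belongs to $\cF$, is not contained in $Z$, and contains $S$. So $W'$ misses $T$. It follows that $W\cap Z=T$ and $W'=(W-Z)\cup S$. This proves Step 3.

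\medskip
Call the sets $W-Z$ arising in Step 3 \emph{petals}. Since $\cF$ is connected and $Z\ne E$, there is at least one petal.

\medskip
\noindent\emph{Step 4. Distinct petals are disjoint.}

Suppose that distinct petals $P,P'$ intersect, and let $S,S'$ be distinct cells. By Step 3, both $P\cup S$ and $P'\cup S'$ lie in $\cF$. Hence so does their sum $(P+P')\cup S\cup S'$. This set meets $E-Z$ and contains two cells, contrary to Step 3. This proves Step 4.

\medskip
Call the cells and the petals \emph{blocks}. The blocks are non-empty and pairwise disjoint. The union of any two distinct blocks lies in $\cF$. Indeed, the only case not yet covered is that of two petals $P,P'$, and then $P\cup P'=(P\cup S)+(P'\cup S)$ for any cell $S$.

\medskip
\noindent\emph{Step 5. Every $C\in\cF$ that meets a block is a union of one or two blocks.}

If $C$ meets both $Z$ and $E-Z$, this is Step 3. If $C\subseteq Z$, choose a cell $S$ meeting $C$ and any petal $P$. Then
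\[
P\cup(C+S)=C+(P\cup S)\in\cF,
\]
so $C+S$ is empty or a cell, by Step 3. If $C\cap Z=\emptyset$, choose a petal $P$ meeting $C$ and any cell $S$. Then
\[
S\cup(C+P)=C+(P\cup S)\in\cF,
\]
so $C+P$ is empty or a petal. This proves Step 5.

\medskip
By Step 5 and connectivity, the blocks partition $E$, and every member of $\cF$ is a union of one or two blocks. Finally, if some block $T$ belongs to $\cF$, then so does every other block $T'$, since $T'=T+(T\cup T')$. Thus (c) holds.
\end{proof}

\section{The structure theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $E=E(M)$. Suppose that $M$ is binary and satisfies (i) or (ii). Then any two disjoint circuits have union $E$. The sum of two distinct intersecting circuits is a non-empty cycle other than $E$, so it is a single circuit. In case (iii), the circuits are the unions of two of the $m$ series classes, so again $M$ is circuit-difference.

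Conversely, let $M$ be connected and circuit-difference. Then $M$ is binary. We may assume that (i) fails, so $M$ has disjoint circuits $A$ and $B$. The family $\cF$ of circuits of $M$ has union $E$ and is connected and closed, so Theorem~\ref{thm:sets} applies. As $A\cup B$ is not a circuit, outcome (a) does not hold.

Suppose that (b) holds. Then $A\cup B=E$, so $E$ is not a circuit. For each circuit $C$, the set $E-C=E+C$ lies in $\cF\cup\{\emptyset,E\}$ and is neither $\emptyset$ nor $E$. Thus (ii) holds.

Suppose that (c) holds, with $m$ blocks. Since $\cF$ is an antichain with at least two members, it consists of the unions of exactly two blocks. So $M$ is a series extension of $U_{1,m}$. As $A$ and $B$ are disjoint, $m\ge4$. If $m=4$, then (ii) holds, and otherwise (iii) holds.
\end{proof}

\begin{corollary}
A connected circuit-difference matroid of corank $k$ has exactly $2^k-1$, $2^k-2$, or $\binom{k+1}{2}$ circuits.
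\end{corollary}

\begin{proof}
In case (i) every non-empty cycle is a circuit. In case (ii) the only exception is $E$. In case (iii) there are $\binom m2$ circuits, and $m=k+1$.
\end{proof}

Case (ii) reduces to case (i) by the familiar device of adjoining the all-one word to a code. For a binary matroid $N$, let $N^+$ be obtained by appending to a binary representation of $N$ a new column $e$ equal to the sum of all the columns. The cycles of $N^+$ are the cycles of $N$ and their complements in $E(N)\cup\{e\}$.

\begin{proposition}\label{prop:parity}
Let $N$ be a binary matroid with at least one circuit. Then $N^+$ is circuit-complementary if and only if $N$ has no two disjoint circuits. Every binary circuit-complementary matroid arises in this way.
\end{proposition}

\begin{proof}
Let $E=E(N^+)$. Two disjoint circuits of $N$ both avoid $e$, so their existence prevents $N^+$ from being circuit-complementary.

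Suppose that $N$ has no two disjoint circuits, so that all its non-empty cycles are circuits. Let $X,Y$ be disjoint non-empty cycles of $N^+$. Exactly one of them, say $Y$, contains $e$. Then $X\subseteq E-Y$, and both of these sets are circuits of $N$. So $X=E-Y$.

Now let $C$ be a circuit of $N^+$. We have $C\neq E$ because $N$ has a circuit. So $E-C$ is a non-empty cycle. By the previous paragraph, it equals any circuit it contains. Hence $N^+$ is circuit-complementary.

Finally, let $M$ be binary and circuit-complementary, and let $e\in E(M)$. Since $E(M)$ is a cycle, $M=(M\backslash e)^+$. One of any two complementary circuits avoids $e$, so $M\backslash e$ has a circuit.
\end{proof}

\begin{remark}
The introduction of the arXiv version of \cite{DFGO} gives the tipless binary $r$-spike as an example of a circuit-difference matroid. Theorem~\ref{thm:A} shows that this requires $r\le4$, and one can also see this directly. The spike has columns $e_i$ and $f_i=\mathbf 1+e_i$ for $1\le i\le r$. For $r\ge5$, the circuits $\{f_1,e_2,\dots,e_r\}$ and $\{f_1,\dots,f_5,e_6,\dots,e_r\}$ intersect. Their sum is the disjoint union of the circuits $\{e_2,f_2,e_3,f_3\}$ and $\{e_4,f_4,e_5,f_5\}$. The proofs in \cite{DFGO} do not use this example.
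\end{remark}

\section{The exact range of the skew-circuit criterion}

We need two lemmas. Both are essentially known, and we include short proofs. The first is a binary, dual form of the connection between unbreakable $2$-sums and free elements; see \cite{OP,BCW}.

\begin{lemma}\label{lem:3conn}
Let $M$ be a connected cosimple binary matroid with no two skew circuits. Then $M$ is $3$-connected or $M\cong U_{1,m}$ for some $m$.
\end{lemma}

\begin{proof}
Suppose that $M$ is not $3$-connected. Then $M$ is the $2$-sum, with basepoint $p$, of connected binary matroids $M_1,M_2$, each with at least three elements. Moreover, $M^*$ is the $2$-sum of $M_1^*$ and $M_2^*$ \cite[Sections 7.1 and 8.3]{Oxley}. As $M^*$ is simple, $M_i^*$ has no $2$-element circuit avoiding $p$. Hence $r(M_i^*)\ge2$, and so $M_i$ has a circuit avoiding $p$.

For $i=1,2$, let $C_i$ be any circuit of $M_i$ avoiding $p$. These circuits are not skew in $M$, so $C_1\cup C_2$ contains a third circuit of $M$. By the description of the circuits of a $2$-sum, each $M_i$ has a circuit $D_i$ with $p\in D_i\subseteq C_i\cup\{p\}$.

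Let $K$ be a circuit of $M_i^*$ containing $p$. If $K$ lies in a hyperplane of $M_i^*$, we may take $C_i$ to be the complement of that hyperplane. Then $D_i\cap K=\{p\}$, which is impossible for a circuit and a cocircuit. So every circuit of $M_i^*$ containing $p$ is spanning.

Fix such a circuit $K$, and suppose that $e\in E(M_i)-K$. Let $J$ be the fundamental circuit of $e$ with respect to the basis $K-\{p\}$ of $M_i^*$. Then $|J|\ge3$. So $J+K$ is a cycle of $M_i^*$ that contains $p$ and has $|K|-|J|+2<|K|$ elements. It contains a non-spanning circuit through $p$, a contradiction. Thus each $M_i^*$ is a circuit. Hence $M^*$ is a circuit, and $M\cong U_{1,m}$.
\end{proof}

View $AG(3,2)$ as the complement of a plane $H$ in $PG(3,2)$. Deleting any one point of $AG(3,2)$ gives $F_7^*$. Adding any point of $H$ to this copy of $F_7^*$ gives $S_8$. Both $AG(3,2)$ and $S_8$ are self-dual. These facts and the next lemma go back to Seymour; see \cite[Section 12.2]{Oxley}.

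\begin{lemma}\label{lem:S8}
A $3$-connected non-regular binary matroid $M$ with no $S_8$-minor is isomorphic to $F_7$, $F_7^*$, or $AG(3,2)$.
\end{lemma}

\begin{proof}
By Tutte's excluded-minor theorem for regular matroids, $M$ has an $F_7$- or $F_7^*$-minor. These are neither wheels nor whirls. So the Splitter Theorem \cite[Chapter 12]{Oxley} gives a sequence of $3$-connected matroids from a copy of that minor to $M$, each a single-element extension or coextension of the one before.

The list $F_7,F_7^*,AG(3,2)$ is closed under duality, and $S_8$ is self-dual. It therefore suffices to show that each simple binary single-element extension of a listed matroid, of the same rank, is listed or has an $S_8$-minor. The matroid $F_7=PG(2,2)$ has no such extension. Those of $F_7^*$ are $AG(3,2)$ and $S_8$. Such an extension of $AG(3,2)$ adds a point of $H$, so it has $S_8$ as a restriction.
\end{proof}

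\begin{proof}[Proof of Theorem~\ref{thm:B}]
A series extension replaces each element, in every circuit containing it, by a fixed non-empty set, and these sets are pairwise disjoint. So each of (1) and (2) holds for a matroid if and only if it holds for a given series extension of that matroid.

By Theorem~\ref{thm:DFGO}, (1) implies (2).

Assume (2). If $M$ is regular, then (3) follows from Theorem~\ref{thm:Pfeil}. Otherwise, $M$ is a series extension of a connected cosimple non-regular minor $M'$, which also satisfies (2). By Lemma~\ref{lem:3conn}, $M'$ is $3$-connected. Lemma~\ref{lem:S8} now gives (3).

The regular matroids in (3) are circuit-difference by Theorems~\ref{thm:DFGO} and~\ref{thm:Pfeil}. All circuits of the seven-element matroid $F_7^*$ have four elements, so no two are disjoint. The circuits of $F_7$ are the lines and their complements, and those of $AG(3,2)$ are the affine planes. So these two matroids are circuit-complementary. By Theorem~\ref{thm:A}, (3) implies (1).

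A minor-closed class containing neither $U_{2,4}$ nor $S_8$ consists of binary matroids with no $S_8$-minor. So (1) and (2) are equivalent for its connected members. On the other hand, each of $U_{2,4}$ and $S_8$ is connected and satisfies (2) but not (1). This is clear for $U_{2,4}$, and for $S_8$ it is shown in \cite[Section 1]{DFGO}.
\end{proof}

\section{Hardness of recognition}

We reduce from \textsc{Exact Cover by 3-Sets}, which is NP-complete \cite{GJ}. An instance consists of distinct $3$-element subsets $T_1,\dots,T_n$ of $\{1,\dots,3k\}$. The question is whether some $k$ of them partition this set. We may assume that $n\ge k\ge2$.

\begin{proposition}\label{prop:reduction}
From such an instance one can construct, in polynomial time, binary representations of connected matroids $M_0$ and $M_1$, each having a circuit, with the following properties.
\begin{enumerate}
\item[(a)] If there is no exact cover, then neither $M_0$ nor $M_1$ has two disjoint circuits.
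\item[(b)] If there is an exact cover, then $M_0$ has two skew circuits.
\item[(c)] If there is an exact cover, then $M_1$ has no two skew circuits and is not circuit-difference.
\end{enumerate}
\end{proposition}

Two ingredients of the construction are borrowed. Encoding subset sums in a field of characteristic two by a Reed--Solomon-type code is an idea used by Vardy \cite{Vardy} for the minimum distance problem. Using a small intersecting code as a building block is standard in constructions of intersecting codes.

\subsection*{A polynomial problem}
Let $t$ be the least integer of the form $2\cdot3^j$ with $t\ge3k$. Then $6\le t\le9k$. The polynomial $z^t+z^{t/2}+1$ is irreducible over $\F_2$ \cite[Section 1.1]{vanLint}. This gives an explicit field $\F$ of order $2^t$, with a basis that identifies it with $\F_2^t$. Let $\alpha_i\in\F$ be the incidence vector of $T_i$, and let $\beta\in\F$ be that of $\{1,\dots,3k\}$. The $\alpha_i$ are distinct. A set of $k$ of them has sum $\beta$ if and only if the corresponding triples form an exact cover.

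Define the $\F_2$-vector spaces
\begin{align*}
U&=\{c\,(x^k+\beta x^{k-1})+h:\ c\in\F_2,\ h\in\F[x],\ \deg h\le k-2\},\\
V&=\{g\in\F[x]:\ \deg g\le n-k\}.
\end{align*}
For $f\in U$, let $c(f)\in\F_2$ be its coefficient of $x^k$. Call $(f,g)\in U\times V$ a \emph{solution} if $f\neq0$, $g\ne0$, and $f(\alpha_i)g(\alpha_i)=0$ for all $i$. If $(f,g)$ is a solution, then so is $(f,\lambda g)$ for every non-zero $\lambda\in\F$.

\begin{lemma}\label{lem:solution}
A solution exists if and only if an exact cover exists. Every solution $(f,g)$ has $c(f)=1$.
\end{lemma}

\begin{proof}
Let $(f,g)$ be a solution. As $g$ has at most $n-k$ roots, $f$ vanishes at $k$ or more of the $\alpha_i$. Hence $c(f)=1$ and $f=\prod_{i\in I}(x+\alpha_i)$ for some $k$-element set $I$. Comparing coefficients of $x^{k-1}$ gives $\sum_{i\in I}\alpha_i=\beta$, so $I$ indexes an exact cover.

Conversely, if $I$ indexes an exact cover, then $f=\prod_{i\in I}(x+\alpha_i)$ and $g=\prod_{i\notin I}(x+\alpha_i)$ form a solution.
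\end{proof}

For $1\le i\le n$ and $1\le a\le t$, let $p_{ia}(f)$ and $q_{ia}(g)$ be the $a$th binary coordinates of $f(\alpha_i)$ and $g(\alpha_i)$. These are $\F_2$-linear functionals on $U$ and $V$, respectively. They are non-zero because $U$ and $V$ contain all constant polynomials. Non-zero $f$ and $g$ form a solution if and only if
\begin{equation}\label{eq:bits}
p_{ia}(f)\,q_{ib}(g)=0\qquad\text{for all }i,a,b.
\end{equation}

\subsection*{The matroids}
For an $\F_2$-vector space $L$ with fixed coordinate functionals $u_1,\dots,u_d$, let
\[
\Phi(L)=\{u_i:1\le i\le d\}\cup\{u_i+u_j:1\le i<j\le d\}.
\]
For $v,v'\in L$ we have the implication
\begin{equation}\label{eq:clique}
\varphi(v)\varphi(v')=0\ \text{ for all }\varphi\in\Phi(L)
\quad\Longrightarrow\quad v=0\ \text{ or }\ v'=0.
\end{equation}
Indeed, suppose that $u_i(v)=u_j(v')=1$. If neither $u_i$ nor $u_j$ takes the value $1$ on both vectors, then $i\ne j$ and $u_i+u_j$ does.

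Fix bases of $U$ and $V$, and let $\varepsilon\in\{0,1\}$. Let $E$ index the following list of linear functionals of $(f,g)\in U\oplus V$:
\begin{align*}
&\text{type 1:}&&\varphi(f)&&(\varphi\in\Phi(U)),\\
&\text{type 2:}&&\psi(g)+\varepsilon c(f)&&(\psi\in\Phi(V)),\\
&\text{type 3:}&&p_{ia}(f)+q_{ib}(g)+\varepsilon c(f)&&(1\le i\le n,\ 1\le a,b\le t).
\end{align*}
Let $\supp(f,g)\subseteq E$ index the functionals that take the value $1$ at $(f,g)$. The map $\supp$ is linear. It is injective, by the functionals of types 1 and 2.

Let $M_\varepsilon$ be the binary matroid on $E$ whose cycle space is the image of $\supp$. Equivalently, $M_\varepsilon^*$ is the vector matroid of the listed functionals. The list has polynomial length, so Gaussian elimination gives a representation of $M_\varepsilon$ in polynomial time. Every listed functional is non-zero, so every element of $M_\varepsilon$ lies in a circuit.

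\begin{lemma}\label{lem:disjoint}
Two non-zero vectors of $U\oplus V$ have disjoint supports if and only if they are $(0,g)$ and $(f,\varepsilon g)$, in some order, for a solution $(f,g)$.
\end{lemma}

\begin{proof}
By \eqref{eq:clique}, the supports share no element of type 1 if and only if one of the vectors has first component zero. So consider non-zero vectors $(0,g)$ and $(f,g')$, and put $\eta=\varepsilon c(f)$. The product of their values at a functional of type 2 is
\[
\psi(g)\bigl(\psi(g')+\eta\bigr)=\psi(g)\,\psi(g'+\eta g),
\]
because $\psi(g)^2=\psi(g)$. By \eqref{eq:clique}, these products all vanish if and only if $g'=\eta g$.

Assume that $g'=\eta g$. Then $f\ne0$, since otherwise $(f,g')=(0,0)$. The product of the values at a functional of type 3 is
\[
q_{ib}(g)\bigl(p_{ia}(f)+\eta\,q_{ib}(g)+\eta\bigr)=p_{ia}(f)\,q_{ib}(g).
\]
By \eqref{eq:bits}, these products all vanish if and only if $(f,g)$ is a solution. For a solution, Lemma~\ref{lem:solution} gives $\eta=\varepsilon$. The lemma follows.
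\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Suppose that $M_\varepsilon$ is disconnected. As it has no coloops, $U\oplus V$ is the direct sum of non-zero subspaces $W_1,W_2$ such that every vector of $W_1$ and every vector of $W_2$ have disjoint supports.

Choose non-zero $w_1\in W_1$ and $w_2\in W_2$. By Lemma~\ref{lem:disjoint}, exactly one of them, say $w_1$, has first component zero. Pairing with $w_2$ shows that every vector of $W_1$ has first component zero. Pairing with $w_1$, and using Lemma~\ref{lem:solution}, shows that every non-zero $(f,g)\in W_2$ has $c(f)=1$. So $\dim W_2=1$. The projection of $W_1\oplus W_2$ to $U$ then has dimension at most one, whereas $\dim U=1+t(k-1)\ge7$. Hence $M_\varepsilon$ is connected.

Part (a) follows from Lemmas~\ref{lem:solution} and~\ref{lem:disjoint}. From now on, assume that an exact cover exists, so that there is a solution.

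\smallskip
(b) Let $\varepsilon=0$, and let $(f,g)$ be a solution. The non-empty cycles $X=\supp(0,g)$ and $Y=\supp(f,0)$ are disjoint, and their union is $\supp(f,g)$. Suppose that $\supp(f',g')\subseteq X\cup Y$. Then $\varphi(f')\varphi(f+f')=0$ for all $\varphi\in\Phi(U)$, so $f'\in\{0,f\}$ by \eqref{eq:clique}. In the same way, the functionals of type 2 give $g'\in\{0,g\}$. So the only cycles in $X\cup Y$ are $\emptyset$, $X$, $Y$ and $X\cup Y$. Thus $X$ and $Y$ are skew circuits.

\smallskip
(c) Let $\varepsilon=1$. By Lemma~\ref{lem:disjoint}, $M_1$ has two disjoint non-empty cycles, and hence two disjoint circuits. Let $X,Y$ be any two disjoint circuits. By the same lemma, we may write $X=\supp(0,g)$ and $Y=\supp(f,g)$ for a solution $(f,g)$. Then $X\cup Y=\supp(f,0)$.

For each non-zero $\lambda\in\F$, the pair $(f,\lambda g)$ is a solution. So $\supp(0,\lambda g)$ and $\supp(f,\lambda g)$ are disjoint, and their union is again $\supp(f,0)$. Therefore $X\cup Y$ contains at least $2^t>4$ cycles, and $X,Y$ are not skew. Hence $M_1$ has no two skew circuits.

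Let $u_1,u_2,u_3$ be three of the coordinate functionals on $U$. One of $u_1$, $u_2$, $u_1+u_2$ vanishes at $f$, so $X\cup Y\ne E$. Thus $M_1$ satisfies neither (i) nor (ii) of Theorem~\ref{thm:A}. The functionals $u_1,u_2,u_3$ and their pairwise sums form an $M(K_4)$-restriction of $M_1^*$. The dual of a series extension of $U_{1,m}$ is a parallel extension of a circuit, and it has no such restriction. So (iii) also fails. By Theorem~\ref{thm:A}, $M_1$ is not circuit-difference.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The failure of each of the four properties is certified by at most two circuits, and the certificate can be checked by rank computations. So all four problems are in coNP.

A binary matroid with no two disjoint circuits is circuit-difference and has no two skew circuits. By Proposition~\ref{prop:reduction}, the matroid $M_1$ is therefore always connected with no two skew circuits, and it is circuit-difference if and only if there is no exact cover. This proves the first two assertions.

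By Propositions~\ref{prop:reduction} and~\ref{prop:parity}, each of the following statements is also equivalent to the non-existence of an exact cover: $M_0$ has no two disjoint circuits; $M_0^+$ is circuit-complementary; $M_0$ has no two skew circuits. This proves the remaining assertions.
\end{proof}

\end{document}
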